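\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\MEnr}{\mathscr{M}_{\mathrm{Enr}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Enriques surfaces over quadratic integers]
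{There is no Enriques surface over the Gaussian or the Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no family of Enriques surfaces exists over the Gaussian or the Eisenstein integers, which strengthens Schr\"oer's theorem for the ring $\ZZ$. More precisely, an imaginary quadratic field of class number one other than $\QQ(\sqrt{-2})$ carries an Enriques surface with good reduction everywhere if and only if it is $\QQ(\sqrt{-7})$. We also exclude several real quadratic and cyclotomic fields. The main idea is that good reduction at two forces congruences on the Galois representation of the K3 covering, which conflict with the Artin--Tate formula at small odd primes. Further ingredients are unimodular lattices of small rank, the vanishing cycles of Bloch and Kato, and flops in mixed characteristic.
\end{abstract}

\maketitle
\tableofcontents

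\section*{Introduction}

Over which number fields $K$ is there an Enriques surface with good reduction everywhere? Equivalently, when is the fiber category $\MEnr(\O_K)$ of the stack of Enriques surfaces non-empty?

For K3 surfaces, the theorems of Abrashkin \cite{Abr} and Fontaine \cite{Fon} on Hodge numbers rule out $\QQ$, $\QQ(i)$, $\QQ(\sqrt{-3})$ and $\QQ(\sqrt5)$. They do not apply to Enriques surfaces, whose K3 covering may degenerate at the prime two. Schr\"oer \cite{Sch} nevertheless proved $\MEnr(\ZZ)=\varnothing$, by a detailed study of genus-one fibrations over $\FF_2$. In the other direction, Sch\"utt \cite{Schu19} found examples over number fields of small degree, and Schr\"oer \cite{Sch25} over the quadratic fields of discriminant $28$, $41$ and $65$. See \cite{BMP} for a survey.

The argument in \cite{Sch} uses the quotient $\ZZ\to\ZZ/4\ZZ$, so it is unavailable if the prime two is inert or ramified in a quadratic field. To our knowledge, non-existence has not been established for any $K\neq\QQ$. Our main result is:

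\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
Let $K\neq\QQ(\sqrt{-2})$ be an imaginary quadratic field of class number one. Then $\MEnr(\O_K)$ is non-empty if and only if $K=\QQ(\sqrt{-7})$. Moreover, $\MEnr(\O_K)$ is empty for $K=\QQ(\zeta_9)$, for $K=\QQ(\zeta_{27})$, and for $K=\QQ(\sqrt d)$ with $d=13,29,37,61,101,109,157,181$.
\end{maintheorem}

Each of these non-existence statements implies Schr\"oer's theorem by base-change. We follow \cite{Sch} in starting from the local system of numerical classes, which is constant over these rings. If we assume this constancy, the method reaches infinitely many fields:

\begin{maintheorem}
{\rm (see Thm.\ \ref{infinite})}
Let $K=\QQ(\sqrt{-p})$ for a prime $p\equiv3$ modulo $8$. Then there is no family of Enriques surfaces $\foY$ over $\O_K$ with constant $\Num_{\foY/\O_K}$.
\end{maintheorem}

Our obstructions arise mainly at odd primes. The simplest is the following:

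\begin{maintheorem}
{\rm (see Thm.\ \ref{F3})}
There is no Enriques surface over $\FF_3$ with constant Picard scheme.
\end{maintheorem}

This already gives a short new proof for $\ZZ$, using neither the classification over $\FF_2$ nor the results of Abrashkin and Fontaine. The Gaussian integers are the hardest case. There the odd primes narrow things down to a K3 covering of Picard number twenty, which we exclude by examining its reduction at two.

One would like to have the answer for all imaginary quadratic fields of class number one, and for all four fields of Abrashkin and Fontaine. In each list one field is missing: \emph{we do not settle $\QQ(\sqrt{-2})$ and $\QQ(\sqrt5)$.}

Several ideas are borrowed. The odd unimodular lattice below is Allcock's period lattice \cite{All}. Lemma \ref{rank ten} is close to Sert\"oz's work on singular K3 coverings \cite{Ser}. The Artin--Tate formula was used to restrict Frobenius eigenvalues of K3 surfaces by Elsenhans and Jahnel \cite{EJ}, and to bound class numbers by Sch\"utt \cite{Schu10}. We determine singular fibers by means of Nikulin's root invariant \cite{Nik}.

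The plan is as follows. Section \ref{Lattice} introduces the lattice and its Galois action, and Section \ref{Small} treats its definite sublattices. In Section \ref{Finite} we work over finite fields. Sections \ref{Two} and \ref{Families} establish the congruences for families. In Section \ref{Twenty} we reduce the remaining cases to a single lattice, which is eliminated in Section \ref{Elimination}. Section \ref{Seven} contains the example over $\QQ(\sqrt{-7})$, and Section \ref{Proof} completes the proofs.

\section{The anti-invariant lattice}\label{Lattice}

Let $k$ be a field of characteristic $\neq2$ with absolute Galois group $G_k$, and $Y$ be an Enriques surface over $k$. A bar denotes base-change to an algebraic closure. Choose a K3 covering $\pi:X\to Y$, with class $\eta\in H^1(Y,\ZZ/2)$. Set
\begin{align*}
L&=\Ker\big(\pi_*:H^2(\bX,\ZZ_2(1))\to H^2(\bY,\ZZ_2(1))\big),\\
N&=\Ker\big(\pi_*:\Pic(\bX)\to\Pic(\bY)\big),
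\end{align*}
both with the form $(x,y)=-\frac12x\cdot y$. We call $(x,x)$ the \emph{norm} of $x$. Vectors of norm one are \emph{unit vectors}, and those of norm two are \emph{roots}. Let $\rho:G_k\to O(L)$ be the Galois representation. Twisting $X$ by a quadratic character of $G_k$ multiplies $\rho$ by this character.

\begin{proposition}\label{basic}
The following holds:
\begin{enumerate}
\item $L\simeq I_{10,2}\otimes\ZZ_2$, where $I_{10,2}$ is the odd unimodular lattice of signature $(10,2)$. In particular, characteristic vectors of $L$ have norm divisible by $8$.
\item $L/2L=H^2(\bY,\ZZ/2)$, compatibly with the pairings, the Galois actions and the maps to $H^2(\bX,\ZZ/2)$. The class $w\neq0$ of $\omega_Y$ is the characteristic element, and $w^\perp=\Pic(\bY)/2$.
\item $N$ is a positive-definite integral lattice without unit vectors, and $N\otimes\ZZ_2$ is primitive in $L$.
\end{enumerate}
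\end{proposition}

\begin{proof}
Let $\ZZ_2^-$ be the kernel of the trace $\pi_*\ZZ_2\to\ZZ_2$, a self-dual local system of rank one. Since $H^1(\bY,\ZZ_2)=0$ we have $L=H^2(\bY,\ZZ_2^-(1))$, and our form is the negative of its cup product pairing. This group is torsion-free. By Poincar\'e duality it is unimodular, and $H^3(\bY,\ZZ_2^-)=0$. Hence $L/2^nL=H^2(\bY,\ZZ_2^-(1)/2^n)$.

Over $\CC$ the same holds with integral coefficients. The signature is $(10,2)$ by the Hodge Index Theorem, and $w$ is characteristic by Wu's formula. The general case follows by lifting $\bY$ to characteristic zero \cite{Lie}. The subspace $\Pic(\bY)/2$ has dimension eleven and consists of classes with even square, so it equals $w^\perp$.

A unit vector $D\in N$ has $D\cdot D=-2$. Then $\pm D$ is effective by Riemann--Roch, contradicting $\pi_*D=0$. The rest of (3) follows from the Hodge Index Theorem and the Kummer sequence.
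\end{proof}

\begin{proposition}\label{beta}
Suppose $G_k$ acts trivially on $\Pic(\bY)$. Then $\rho(\sigma)=1+2A_\sigma$ with $A_\sigma\in\operatorname{End}(L)$, and $\beta(x,y)(\sigma)=(A_\sigma x,y)$ defines a symmetric bilinear map
$$
\beta:L/2L\times L/2L\longrightarrow H^1(k,\ZZ/2)=k^\times/k^{\times2}
$$
with $\beta(x,x)=\beta(x,w)$. Let $C\subset Y$ be a smooth curve, and $y\in H^2(Y,\ZZ/2)$ be a class whose restriction to $C$ is the class of a divisor $\sum n_iP_i$. Then
\begin{equation}\label{norm}
\beta([C],y)=\prod\operatorname{Norm}_{\kappa(P_i)/k}\big(\eta(P_i)\big)^{n_i}.
\end{equation}
\end{proposition}

\begin{proof}
An isometry of $L/2L$ that fixes $w^\perp$ pointwise is the identity or $x\mapsto x+(x,w)w$. The latter does not preserve norms modulo $4$. Hence $\rho\equiv1$ modulo $2$. The relation $(Ax,y)+(x,Ay)+2(Ax,Ay)=0$ gives the symmetry, and also $(Ax,x)=-(Ax,Ax)\equiv(Ax,w)$.

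Let $\delta$ be the coboundary for $0\to\ZZ/2\to\ZZ_2^-(1)/4\to\ZZ/2\to0$ on $Y$. It is the sum of the cup product with $\eta$ and the coboundary for $\mu_4$, and the latter kills Chern classes. So $\delta[C]=\eta\cup[C]$. This class vanishes on $\bY$. Its image in $H^1(k,L/2L)$ under the Hochschild--Serre spectral sequence is the coboundary of $[C]$ for $0\to L/2L\to L/4L\to L/2L\to0$, that is, $\sigma\mapsto A_\sigma[C]$. Therefore $\beta([C],y)$ is the push-forward of $\eta\cup[C]\cup y$ to $\Spec(k)$. The projection formula gives \eqref{norm}.
\end{proof}

We record two consequences. First, $\beta$ is determined by its values on $w^\perp\times L/2L$. Second, twisting $X$ by a character $c$ changes $\beta(x,y)$ by $c^{(x,y)}$.

\section{Lattices of small determinant}\label{Small}

Call a positive-definite integral lattice $M$ \emph{admissible} if it has no unit vectors and $M\otimes\ZZ_2$ embeds primitively into $L=I_{10,2}\otimes\ZZ_2$. Primitive sublattices of $N$ are admissible. By Kneser's classification (\cite{CS}, Chapter 16), the positive-definite unimodular lattices of rank $n\leq13$ are $I_n$, $E_8\oplus I_{n-8}$ and $D_{12}^+\oplus I_{n-12}$.

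\begin{lemma}\label{rank ten}
An admissible lattice $M$ of rank ten has $\det(M)\geq3$. If $M$ is even, then $\det(M)\geq7$.
\end{lemma}

\begin{proof}
Unimodular lattices of rank ten have unit vectors. If $\det(M)=2$, gluing shows that $M$ is the complement of a root in a unimodular lattice of rank eleven. The latter contains $I_3$, so some unit vector is orthogonal to the root. Both cases are thus impossible.

Let $M$ be even. Then $\det(M)\equiv0,3$ modulo $4$, and we have to exclude the values $3$ and $4$. The complement $W\subset L$ has rank two and the same discriminant group as $M\otimes\ZZ_2$. It also has the same determinant, up to squares of units. Since $M$ is even, $W$ contains a characteristic vector $v$ of $L$, which is primitive.

If $\det(M)=3$, then $W$ is odd and unimodular, so $W\simeq\langle a,3a\rangle$ for a unit $a$. Thus $(v,v)\equiv4$ modulo $8$. If $\det(M)=4$, the discriminant group is $(\ZZ/2)^2$, because the alternating form on $M/2M$ has even corank. Then $W\simeq\langle2a,2a\rangle$, which has no primitive vector of norm divisible by $8$. Both contradict Proposition \ref{basic}.
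\end{proof}

\begin{lemma}\label{rank twelve}
No admissible lattice of rank twelve is an orthogonal sum $M_1\oplus M_2$ with $\det(M_1)=\det(M_2)=3$.
\end{lemma}

\begin{proof}
Suppose $M$ is such a sum, where $M_1$ has rank at most six. We have $M\otimes\ZZ_2=L$, so $M$ is odd. A generator of $M_i^*/M_i$ has norm $1/3$ or $2/3$ modulo $\ZZ$. If the two values differ, $M$ has index three in a unimodular lattice of rank twelve. Its characteristic vectors have norm $\equiv12$ modulo $8$, which is impossible in $L$.

If both values are $2/3$, each $M_i$ is the complement of a vector of norm three in a unimodular lattice, and this vector is orthogonal to no unit vector. This forces $M_1=A_2\subset I_3$, and then $M_2=E_8\oplus A_2\subset E_8\oplus I_3$.

If both values are $1/3$, each $M_i$ is the complement of $A_2$ in a unimodular lattice, which must have zero or three pairs of unit vectors. Its rank is therefore not thirteen, so $M_1$ has rank at least two. This leaves $M_1=E_6\subset E_8$, and then $M_2=E_6$. In both cases $M$ is even, contradiction.
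\end{proof}

\section{Enriques surfaces over finite fields}\label{Finite}

Let $Y$ be an Enriques surface with constant Picard scheme over $\FF_q$, with $q$ odd. Choose a K3 covering, and let $g=1+2A$ be the Frobenius on $L$. Its eigenvalues $\lambda$ have complex absolute value one. Write $N_\pm=\Ker(g\mp1)\cap N$, let $W\subset L$ be the orthogonal complement of $N_+$, and let $r$ be the rank of $W$. Set
$$
m(g)=q\prod_{\lambda\neq1}\frac{1-\lambda}{2}.
$$
Then $0<m(g)\leq q$, with equality only if all $\lambda=\pm1$. The next statement also holds for $-g$ and $N_-$, by passing to the twisted covering.

\begin{proposition}\label{AT}
We have $m(g)=\det(N_+)\,u^2$ for an integer $u$, and the largest power of two dividing $u^2$ is the index $[W:AL]$.
\end{proposition}

\begin{proof}
The Tate Conjecture holds for $X$ by \cite{MP}. So $N_+\otimes\ZZ_2=\Ker(A)$, and $A$ is injective on $W$. The Artin--Tate formula \cite{Mil} reads
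$$
2^rm(g)=|\Br(X)|\cdot|\operatorname{disc}\Pic(X)|,
$$
and $|\Br(X)|$ is a square \cite{LLR05}. The sublattice $\pi^*\Num(Y)\oplus N_+$ contains $2\Pic(X)$. For the intersection form, its discriminant is $\pm2^{22-r}\det(N_+)$. Hence $m(g)/\det(N_+)$ is a square in $\ZZ[1/2]$.

On the other hand, $m(g)=q\det(-A|W)$, so its $2$-part is $[W:AW]=[W:AL]\cdot[AL:AW]$. The last factor equals $[L:\Ker(A)\oplus W]$. This is the $2$-part of $\det(N_+)$, because $L$ is unimodular.
\end{proof}

\begin{proposition}\label{gap}
Suppose $g\equiv1$ modulo $2^n$ for some $n\geq2$.
\begin{enumerate}
\item If $g=1$, then $q$ is a square.
\item If $g\neq1$, then $r\geq2$ and $q>3\cdot4^{n-1}$.
\item If $r=2$, then $q=x^2+4\det(N_+)y^2$ for some integers $x,y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvalue $-1$ does not occur. So $r$ is even, $N_-=0$, and $m(-g)$ is a square. For $g=1$ we have $m(-g)=q$. For $g\neq1$ we get $r\geq2$ and
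$$
q>m(g)\geq2^{(n-1)r}\det(N_+).
$$
This gives (2) directly for $r\geq4$, and by Lemma \ref{rank ten} for $r=2$. In the latter case $m(g)+m(-g)=q$ and $u$ is even, which gives (3).
\end{proof}

\begin{theorem}\label{F3}
There is no Enriques surface over $\FF_3$ with constant Picard scheme.
\end{theorem}

\begin{proof}
Suppose there is one. Then $g^2\equiv1$ modulo $4$, and Proposition \ref{gap} over $\FF_9$ gives $g^2=1$. Since $(1+g)/2$ preserves $L$, we have $N=N_+\oplus N_-$, of rank twelve. From $m(\pm g)=3$ we get $\det(N_\pm)=3$, contradicting Lemma \ref{rank twelve}.
\end{proof}

\begin{proposition}\label{F5}
If $q=5$, then $\beta$ is non-trivial on $w^\perp\times w^\perp$. In particular, $g\not\equiv1$ modulo $4$.
\end{proposition}

\begin{proof}
Proposition \ref{gap} shows $A\not\equiv0$ modulo $2$. Suppose $\beta$ is trivial on $w^\perp\times w^\perp$. It is non-trivial on $w^\perp\times L/2L$, so the reduction of $A$ maps $w^\perp$ onto $\FF_2w$. Hence this reduction has rank at most two, and $2^{r-2}\leq[W:AL]\leq5$. Moreover $w$ lies in the image of $W$, so $N_+$ is even.

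Computing in an orthonormal basis of $L/2L$, we find $\operatorname{tr}(A)\equiv(Aw,w)\equiv0$ modulo $2$. So $\det(g)=1$, and $r$ is $2$ or $4$. For $r=2$, Lemma \ref{rank ten} gives the contradiction $7\leq\det(N_+)\leq5$.

For $r=4$ we have $m(g)=4$. Write $\lambda_1^{\pm1},\lambda_2^{\pm1}$ for the eigenvalues on $W$ and $z_i=|1-\lambda_i|^2/4$. Then $z_1z_2=4/5$ and $4/5\leq z_i\leq1$. If both $z_i<1$, the positive integer $m(-g)=5(1-z_1)(1-z_2)$ is less than one. If $z_1=1$, then $m(-g)=1$, so $N_-$ is unimodular of rank two and has unit vectors. Both are absurd.
\end{proof}

\section{Ramification at the prime two}\label{Two}

We use families of Enriques surfaces in the sense of \cite{Sch}, Section 5, and recall the following from there. The group scheme $P=\Pic^\tau$ is finite and flat of order two, and $\Num=\Pic/P$ is a local system. If the family has a section, it has a canonical covering, which is a torsor for the Cartier dual $P^\vee$. A fiber in characteristic two is \emph{classical}, \emph{ordinary} or \emph{supersingular} if $P$ becomes $\ZZ/2$, $\mu_2$ or $\alpha_2$, respectively.

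Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, residue field $k=\bar\FF_2$, and field of fractions $E$ of characteristic zero. Let $\foY$ be a family over $R$, with generic fiber $Y$ and closed fiber $Y_0$. Twice an ample class of $Y_0$ lifts, so $\foY$ is a projective scheme.

The field $E$ has cohomological dimension one and trivial Brauer group. So if $G_E$ acts trivially on $\Pic(\bY)$, every class in $L/2L$ comes from $H^2(Y,\ZZ/2)$, and $w^\perp$ is generated by smooth curves on $Y$. This is automatic if $Y_0$ is classical, because then $P$ is \'etale.

\begin{proposition}\label{classical}
Suppose $Y_0$ is classical and $\eta$ extends to a $\mu_2$-torsor over $\foY$. Then all values of $\beta$ are represented by elements of $R^\times$.
\end{proposition}

\begin{proof}
Let $y\in H^2(Y,\ZZ/2)$. We claim that after adding a class $(c)\cup\eta$ with $c\in E^\times$, the image of $y$ in $\Br(Y)$ comes from $\Br(\foY)$. This modification does not change the image of $y$ in $L/2L$.

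Let $j:Y\to\foY$ be the inclusion. By \cite{BK}, Corollary 1.4.1, the sheaf $R^2j_*(\ZZ/2)$ on $Y_0$ has a finite filtration, indexed by $0\leq n<2v_\varpi(2)$, with graded pieces
$$
\Omega^2_{\log}\oplus\Omega^1_{\log}\quad(n=0),\qquad
\Omega^1\quad(n\text{ odd}),\qquad
d\Omega^1\oplus d\O\quad(n>0\text{ even}).
$$
For a unit $f$, the symbol $\{\varpi,f\}$ corresponds to $df/f\in\Omega^1_{\log}$. For $n$ odd, $\{1+a\varpi^n,f\}$ corresponds to $a\,df/f$.

Locally $\eta$ is the class of a unit $f$. The forms $df/f$ glue to a form $\vartheta$ on $Y_0$, which is non-zero because $\omega_{Y_0}$ is non-trivial. On a classical Enriques surface we have $h^0(\Omega^1)=1$ and $h^0(\Omega^2)=h^1(\O)=0$, see \cite{Ill}, II.7.3. Hence $H^0(\Omega^1)=k\vartheta$ and $H^0(\Omega^1_{\log})=\FF_2\vartheta$, whereas $\Omega^2_{\log}$, $d\Omega^1$ and $d\O=\O/\O^2$ have no non-zero sections. Adding successively classes $(\varpi)\cup\eta$ and $(1+a\varpi^n)\cup\eta$ with $a\in R$, we make the image of $y$ in $H^0(R^2j_*(\ZZ/2))$ vanish.

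Since $R^1j_*\GG_m=0$, the Brauer class of $y$ now comes from $H^2(\foY,j_*\GG_m)$. The cokernel of $\GG_m\to j_*\GG_m$ is the constant sheaf $\ZZ$ on $Y_0$, and $H^2(Y_0,\ZZ)=H^1(Y_0,\QQ/\ZZ)=0$ because $Y_0$ is simply-connected. This proves the claim.

Let $C\subset Y$ be a smooth curve, and choose a regular proper model of $C$ mapping to $\foY$. Its Brauer group vanishes (\cite{Gro}, Theorem 3.1), so $y|C$ is the class of a divisor. Each closed point of $Y$ extends to a point of $\foY$ with values in the valuation ring of its residue field, hence $\eta$ evaluates there to a unit. By \eqref{norm}, $\beta([C],y)$ is represented by a unit. These values generate all values of $\beta$.
\end{proof}

\begin{proposition}\label{supersingular}
Suppose $Y_0$ is supersingular. Then $v_\varpi(2)\geq2$. If $v_\varpi(2)=2$, the following holds:
\begin{enumerate}
\item Let $R'$ be the valuation ring of a finite extension of $E$. The generic fiber of a torsor over $R'$ for $P$ or $P^\vee$ is given by a square root of an element of $1+2R'$.
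\item If $G_E$ acts trivially on $\Pic(\bY)$, then $\beta(x,y)$ is represented by an element of $1+2R$ for all $x,y\in w^\perp$ with $(x,y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two Tate--Oort parameters \cite{TO} of $P$ are non-units with product $2$, so $v_\varpi(2)\geq2$. In case of equality both are uniformizers, and $P$ and $P^\vee$ have discriminant ideal $(2)$. The same holds for a torsor, with coordinate ring $R'[z]/(z^2+az+b)$. So $a^2-4b$, and therefore $a^2$, generates $2R'$. Thus $a^2-4b\in a^2(1+2R')$.

The values in (2) do not change under twisting. Since $\foY$ has a section, we may assume that $\eta$ extends to a $P^\vee$-torsor. Now apply (1) and \eqref{norm}, using that norms map $1+2R'$ into $1+2R$.
\end{proof}

\section{Families over number rings}\label{Families}

In this section, $K$ is a number field with odd narrow class number and exactly one prime $\primid$ above two, and $\foY$ is a family of Enriques surfaces over $\O_K$ with constant $\Num_{\foY/\O_K}$. Write $Y$ for the generic fiber, and $R$ for the completed strict henselization of $\O_K$ at $\primid$.

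The square of the relative dualizing sheaf is a pullback from $\O_K$. Since the class number is odd, we get a $\mu_2$-torsor over $\foY$ whose generic fiber $X$ is a K3 covering. It is smooth over $\O_K[1/2]$. So $\rho$ is unramified at the odd primes, and its Frobenius elements are those of Section \ref{Finite} for the corresponding fibers.

\begin{proposition}\label{not ordinary}
The fiber at $\primid$ is not ordinary.
\end{proposition}

\begin{proof}
The group $G_K$ acts trivially on the graded pieces of $\FF_2w\subset w^\perp\subset L/2L$, so $\rho(G_K)$ is a pro-$2$-group. The inertia group at $\primid$ surjects onto it. Otherwise its image would lie in an open subgroup of index two, giving a quadratic extension of $K$ unramified at all finite primes.

Suppose the fiber is ordinary. The canonical covering over $R$ is then \'etale, hence a family of K3 surfaces, and its closed fiber is ordinary (\cite{Crew}, Theorem 2.7). So the cohomology $H^2(-,\QQ_2)$ of its geometric generic fiber contains a line fixed by inertia (\cite{BK}, Theorem 9.6). This line is anti-invariant, because inertia acts on the invariant part by the inverse of the cyclotomic character $\chi$.

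We obtain a line in $L\otimes\QQ$ that is stable under inertia, hence under $G_K$. If $\psi$ is its character, $\psi^2\chi^{-2}$ is unramified at all finite primes and thus has finite order. This is impossible, because Frobenius eigenvalues on $L$ have absolute value one.
\end{proof}

\begin{proposition}\label{congruence}
Suppose the fiber at $\primid$ is classical, and let $F$ be obtained from $K$ by adjoining the square roots of all units of $\O_K$. Then the Picard scheme of $\foY$ is constant, $\rho\equiv1$ modulo $2$ on $G_K$, and $\rho\equiv1$ modulo $4$ on $G_F$.
\end{proposition}

\begin{proof}
The group scheme $P$ is \'etale. The preimages in $\Pic$ of the sections of $\Num$ are thus \'etale double coverings of $\Spec(\O_K)$, which split. So Proposition \ref{beta} applies. The values of $\beta$ have even valuation at the odd primes, and also at $\primid$ by Proposition \ref{classical}. Since the class number is odd, they are represented by units.
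\end{proof}

\begin{theorem}\label{criterion}
Let $K$ be a number field with odd narrow class number such that $2\O_K$ is prime. Suppose $K$ has a prime of norm three, or a prime of norm five modulo which all units are squares. Then there is no family of Enriques surfaces over $\O_K$ with constant $\Num$.
\end{theorem}

\begin{proof}
By Propositions \ref{supersingular} and \ref{not ordinary}, the fiber at two would be classical. Now Proposition \ref{congruence} contradicts Theorem \ref{F3} or Proposition \ref{F5}.
\end{proof}

For $K=\QQ$, this and Minkowski's theorem recover the main result of \cite{Sch}.

\begin{proposition}\label{gauss classical}
If $K=\QQ(i)$, the fiber at $\primid$ is classical.
\end{proposition}

\begin{proof}
Otherwise it is supersingular. The non-trivial quadratic characters of $G_K$ unramified outside two are given by $i$ and $1\pm i$. None of them becomes represented by an element of $1+2R$, because $1\pm i$ has odd valuation and $i=1+\varpi$ is not a square in $R/2R=k[\varpi]/(\varpi^2)$.

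By Proposition \ref{supersingular}, the generic fibers of the $P$-torsors in the Picard scheme are therefore trivial, so $G_K$ acts trivially on $\Pic(\bY)$. For the same reason, $\beta$ is trivial on orthogonal pairs in $w^\perp$. By bilinearity, $\beta(x,y)=c^{(x,y)}$ on $w^\perp$, for some character $c$ unramified outside two. Twisting $X$ by $c$ and reducing modulo $2+i$, we contradict Proposition \ref{F5}.
\end{proof}

\section{Reduction to Picard number twenty}\label{Twenty}

We keep the notation, and suppose that either $K=\QQ(i)$, or $K=\QQ(\sqrt{-p})$ for a prime $p\equiv3$ modulo $8$ such that $3$ and $5$ are inert in $K$. The fiber at $\primid$ is classical, and the field $F$ in Proposition \ref{congruence} is $\QQ(\zeta_8)$ or $K(i)$, respectively.

\begin{lemma}\label{procyclic}
The group $\rho(G_F)$ is procyclic.
\end{lemma}

\begin{proof}
The quadratic extension $K\subset F$ is ramified precisely at $\primid$. So $F$ has one prime above two, and odd class number (\cite{Was}, Theorem 10.4). Hence the quadratic characters of the pro-$2$-group $\rho(G_F)$ form a subspace of the three-dimensional $\FF_2$-vector space $V=\O_F[1/2]^\times\otimes\FF_2$. It suffices to find two independent linear conditions that they satisfy.

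The primes of $F$ above $3$ have norm $9$. By Proposition \ref{gap}, $\rho$ kills their Frobenius elements, so our characters are squares at these primes.

For $F=\QQ(\zeta_8)$ there are two such primes, and $\zeta_8$ is a non-square at both. The norm of $1-\zeta_8$ from $\FF_9$ to $\FF_3$ is $-\zeta_8-\zeta_8^3$, which equals $1$ at one prime and $-1$ at the other. So the two conditions are independent.

Now let $F=K(i)$. Matrices congruent to $1$ modulo $2$ commute modulo $8$ with those congruent to $1$ modulo $4$, so $\rho(G_K)$ is abelian modulo $8$. Consider the Artin symbol of $n\O_K$ in this abelian group, for odd integers $n$. It factors over some $(\ZZ/2^t)^\times/\{\pm1\}$, which is generated by $3$. It is trivial for $n=3$, hence also for $n=5$. Thus the Frobenius at the prime $5\O_K$ is congruent to $1$ modulo $8$. Since $25<48$, it is trivial by Proposition \ref{gap}.

Our characters are therefore also squares at the primes of $F$ above $5$, which have norm $25$. The element $1+i$ is a non-square in $\FF_9$ and a square in $\FF_{25}$. The field $\QQ(\sqrt p)$ has odd class number and is ramified at two, so it contains an integer of norm $\pm2$. This element of $V$ is a non-square in $\FF_{25}$, because $5$ is inert in $\QQ(\sqrt p)$ and $\pm2$ are non-squares modulo $5$. Again we have two independent conditions.
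\end{proof}

\begin{proposition}\label{det four}
We have $K=\QQ(i)$, and the lattice $N$ of the generic fiber has rank ten and determinant four.
\end{proposition}

\begin{proof}
The Mumford--Tate Conjecture holds for K3 surfaces (\cite{And}, Theorem 1.6.1). So by Lemma \ref{procyclic} the Hodge group of $X_\CC$ has dimension one. Over the reals it is then the circle defining the Hodge structure, whose fixed space $H^{1,1}$ must be rational. Thus $\bX$ has Picard number twenty, and $N$ has rank ten. Set $D=\det(N)\geq3$. The group $G_F$ acts on $N$ through a finite group congruent to $1$ modulo $4$, hence trivially.

Let $\ell\nmid2D$ be a prime that splits completely in $F$, and reduce modulo a prime above it. By Proposition \ref{gap} we have $r\geq2$, so $N\subset N_+$ has finite index. The square of this index divides $D$, and the cokernel of the specialization map has no torsion prime to $\ell$. Hence $N=N_+$, and the same proposition gives
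$$
\ell=x^2+4Dy^2.
$$
So $\ell$ splits completely in the ring class field of discriminant $-16D$ (\cite{Cox}, Theorem 9.4). By Chebotarev's theorem, that field lies in $F$. Consequently $\QQ(\sqrt{-D})\subset F$ and $h(-16D)\leq2$.

Thus $D$ has the form $n^2$, $2n^2$ or $pn^2$. The class number formula for orders gives $n\leq2$ in the first case, $n=1$ in the second, and $h(-16D)\geq6$ in the third. Only $D=4$ remains. Then all our primes $\ell$ are congruent to $1$ modulo $8$, so $F=\QQ(\zeta_8)$.
\end{proof}

\section{Elimination of determinant four}\label{Elimination}

We first find a special elliptic fibration, and then show that it prevents classical reduction.

\begin{proposition}\label{fibration}
Let $Y$ be a complex Enriques surface whose lattice $N$ has rank ten and determinant four. Then $Y$ has an elliptic fibration with constant invariant $j=1728$ whose jacobian has exactly two singular fibers, both with Kodaira symbol $\mathrm{I}_0^*$.
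\end{proposition}

\begin{proof}
Here $L=I_{10,2}$ is formed with integral cohomology.

\emph{Step 1: The lattices.}
The complement $T$ of $N$ in $L$ is $\langle-1,-4\rangle$ or $\langle-2,-2\rangle$. So $N^*/N$ has an isotropic element of order two, and also an element of non-integral norm. By the former, $N=\{x\in\Lambda\mid(x,a)\text{ even}\}$ for some unimodular $\Lambda$ and some $a\in\Lambda$ that pairs oddly with all unit vectors. By Lemma \ref{rank ten}, $N$ is odd. Hence $\Lambda=E_8\oplus I_2$, and we may take $a=(a';1,1)$ with $a'$ of norm two or four. For norm two, all vectors in $N^*=\Lambda+\ZZ a/2$ would have integral norm. So we may assume $a'=2e_1$, in the usual coordinates $E_8=D_8\cup(D_8+\frac12\sum e_i)$.

The roots of $N$ are those of $D_8$, together with $(0;\pm1,\pm1)$. Also, $N$ contains the vectors $(s;1,0)$ of norm three, for all $s=(\pm\frac12,\ldots,\pm\frac12)\in E_8$. The lattice $T$ has an orthogonal basis $t_+,t_-$ of norm $-2$, and $L$ is generated by $N\oplus T$ and the unit vectors
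$$
v_\pm=(e_1;\tfrac12,\pm\tfrac12)+\tfrac12t_\pm.
$$
Consider the vector of norm four
$$
f_0=(e_1+e_2+e_3+e_4;1,0)+\tfrac12(t_++t_-)\in L.
$$
The roots of $N$ that pair evenly with $f_0$ form a system $\Phi=D_4+D_4\subset D_8$.

We claim that the $24$ pairs of roots in $\Phi$ remain distinct modulo $2L$, $w$ and $f_0$. Suppose two roots $n\neq\pm n'$ become equal. They have the same pairings with $\Phi$ modulo two, so they are orthogonal roots of the same summand. Modulo $2N$, their difference $u$ is $2e_1$, or has the shape $(1,1,1,\pm1)$ in one of the two blocks. Pairing with the root $(0;1,1)$ shows that $u\equiv0$ or $u\equiv w$ modulo $2L$. But $(1,1,1,\pm1)$ has pairings of both parities with the vectors $(s;1,0)$, and $2e_1$ pairs oddly with $(s;1,0)$ and evenly with $v_+$. All these test vectors have odd norm, so the claim follows.

\emph{Step 2: The singular fibers.}
We have $\Num(Y)/2=w^\perp/\FF_2w$, and the kernel of $\pi^*$ on $H^2(Y,\ZZ/2)$ is $\FF_2w$. So $\alpha\in\Num(Y)$ and $n\in L$ have the same class modulo $2$ and $w$ if and only if $(\pi^*\alpha+n)/2$ is integral. In this case $\alpha^2\equiv(n,n)$ modulo $4$.

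A $(-2)$-curve $C\subset Y$ has preimage $C'+C''$, and has the same class as the root $C'-C''\in N$. Conversely, suppose $\alpha^2=-2$ and $\alpha$ has the class of a root $n\in N$. Then $(\pi^*\alpha+n)/2$ is a divisor class of square $-2$, hence effective up to sign, and so is its push-forward $\alpha$.

The class of $f_0$ in $\Num(Y)/2$ is non-zero and isotropic, so it lifts to a primitive isotropic vector $f$. Up to sign, reflections in $(-2)$-curves make $f$ nef. Modulo two they agree with reflections in roots of $N$, which are isometries of the pair $N\subset L$. So we may assume that $f$ is nef. Then $2f$ defines an elliptic fibration (\cite{CD}, Chapter III). Let $\Phi'$ be the root system generated by its fiber components in $f^\perp/\ZZ f\simeq E_8(-1)$.

In this lattice, pairs of roots correspond bijectively to non-isotropic classes modulo two. Each fiber component has the class of a root in $\Phi$, and hence so does each element of $\Phi'$. Conversely, the class of a root in $\Phi$ lifts to some $\alpha\in f^\perp$ with $\alpha^2=-2$. This is effective up to sign, and thus vertical. By Step 1 we get a bijection $\Phi'/\pm\to\Phi/\pm$ preserving orthogonality. So $\Phi'$ has two irreducible components with $24$ roots each, and is of type $D_4+D_4$. There are thus two fibers $\mathrm{I}_0^*$. They exhaust the Euler number twelve, so $j$ is constant.

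\emph{Step 3: The invariant.}
Let $B$ be the general fiber. The induced fibration on $X$ has four fibers $\mathrm{I}_0^*$, so its jacobian is the Kummer surface of a product $B\times B'$. The transcendental lattice of $X$ embeds with finite index into that of the jacobian, which is $T(B\times B')(2)$, see \cite{Huy}, Chapters 3 and 11. Since $t_\pm\cdot t_\pm=4$, the even lattice $T(B\times B')$ contains $\langle2,2\rangle$ with finite index, and so equals it. By the Shioda--Mitani classification \cite{SM}, $B\times B'\simeq(\CC/\ZZ[i])^2$. Every elliptic curve in this surface has $j=1728$.
\end{proof}

\begin{proposition}\label{no reduction}
Let $R$ be as in Section \ref{Two}, with $v_\varpi(2)=2$, and $\foY$ be a family over $R$ with classical closed fiber. Then $\bY$ has no fibration as in Proposition \ref{fibration}.
\end{proposition}

\begin{proof}
Suppose it has one, with half-fiber class $f$. We first arrange that $f$ is nef on $Y_0$. Choose an ample class $h$ on $Y$ and $n>0$ with $(h+nf)^2>2(h\cdot f)^2$. By \cite{LM}, Section 4, finitely many flops lead to a smooth proper model on whose closed fiber $h+nf$ is nef. The closed fiber is minimal and birational to the old one, so its isomorphism class is unchanged.

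If $f$ were not nef there, we would find a $(-2)$-curve $C$ with $f\cdot C<0$, and a real class $x=h+n'f$ with $n'\geq n$ and $x\cdot C=0$. The Gram determinant $2(h\cdot f)^2-(f\cdot C)^2x^2$ of $f,x,C$ would be negative, contradicting the Hodge Index Theorem. So $2f$ defines a base-point-free pencil on both fibers, and we get a genus-one fibration $\foY\to\PP^1_R$.

Let $S$ be the strict henselization of $\PP^1_R$ at the generic point of $\PP^1_k$. Over $S$ the fibration has a regular, geometrically integral closed fiber, and thus a section. So it is given by a Weierstra\ss{} equation with coefficients $a_i\in S$. From $j=1728$ we get
$$
0=c_6=-b_2^3+36b_2b_4-216b_6,
$$
where $b_2=a_1^2+4a_2$, $b_4=2a_4+a_1a_3$ and $b_6=a_3^2+4a_6$. Hence $\varpi$ divides $a_1$, and $\Delta\equiv a_3^4$ modulo $\varpi$.

Suppose first that the fibration on $Y_0$ is quasielliptic. Then $\varpi$ divides $a_3$, so the last two terms of $c_6$ have valuation at least $8$. This forces $a_1\in2S$. After a change of coordinates we have $a_1=a_2=0$. Then $b_6=0$, so $a_3\in2S$, and we may bring the equation into the form $y^2=x^3+a_4x$. The geometric monodromy of the fibration on $\bY$ is $\{\pm1\}$, so its $2$-torsion becomes rational after a finite extension of $E$. This extension does not change the residue field of $S$. Hence the residue of $a_4$ is a square $e^2$. The closed fiber $y^2=x(x+e)^2$ is not regular, contradiction.

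Suppose next that the fibration on $Y_0$ is elliptic. After a finite extension of $R$, the generic jacobian is the twist of an elliptic curve $B$ over $R$ with $j=1728$ by $\sqrt d$. Here $d$ is a primitive binary quadratic form vanishing at the two singular fibers. Both $B$ and its twist have good reduction at the generic point of $\PP^1_k$, so the extension by $\sqrt d$ is unramified there. In particular, the reduction of $d$ is a square, and vanishes at a single point $a\in\PP^1_k$. By purity of the branch locus, the double covering is \'etale away from $d=0$.

It follows that the jacobian fibration of $Y_0$ has smooth supersingular fibers over $\PP^1_k\smallsetminus\{a\}$. By \cite{LLR04}, Theorem 6.6 and \cite{Sch}, Proposition 8.1, the reduced fibers of $Y_0$ over these points are smooth and isogenous to them, hence supersingular. But a genus-one fibration on a classical Enriques surface has two multiple fibers, and neither has a supersingular elliptic curve as its reduction (\cite{Sch}, Proposition 4.2 and Lemma 4.3). They cannot both lie over $a$, contradiction.
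\end{proof}

\section{A family for discriminant minus seven}\label{Seven}

The following example shows that the exception in our main result is necessary. It is a variant of the Kummer construction in \cite{Sch25}, Section 7, for a curve that has good reduction only up to twists. For the resolution at two, compare \cite{LS}. We claim no novelty for the method.

\begin{proposition}\label{example}
There is a family of Enriques surfaces over $\O_K$ for $K=\QQ(\sqrt{-7})$.
\end{proposition}

\begin{proof}
The equation $y^2+xy=x^3-x^2-2x-1$ has discriminant $-7^3$. It defines a family of elliptic curves $B$ over $\O_K[1/7]$, ordinary in characteristic two. The points of order two have $x=2$ and $x=(-5\pm\sqrt{-7})/8$. The first one, $Q=(2,-1)$, is disjoint from the zero-section.

The quotient $V=(B\times B)/\{\pm1\}$ is flat and commutes with passage to fibers \cite{LS}. Its fibers have sixteen singularities $A_1$, or four singularities $D_4$ in characteristic two. The involution $\iota(x,y)=(x+Q,Q-y)$ acts freely on $V$, because $Q$ is nowhere zero.

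Blow up the four sections coming from $\{0,Q\}^2$. They have multiplicity two in all fibers, so the blowing-up commutes with base-change. Each fiber now has exactly twelve singularities $A_1$. In a deformation $xy+z^2+bz+c=0$ of such a singularity, each geometric fiber has at most one singular point. So the twelve rational singular points of the generic fiber extend to disjoint sections, which pass through all remaining singularities. Blowing up these gives a family of K3 surfaces. Both centers are $\iota$-stable, so $\iota$ lifts to a free action. The quotient is a family of Enriques surfaces over $\O_K[1/7]$.

The differences of the three $x$-coordinates above are $\sqrt{-7}$ times units of $\O_K[1/2]$. So the quadratic twist of $B$ by the element $\sqrt{-7}$ has good reduction over $\O_K[1/2]$, and gives a second family there. The pair $(V,\iota)$ does not change under twisting, so the two families glue over $\O_K[1/14]$.
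\end{proof}

\section{Proof of the main results}\label{Proof}

\begin{theorem}\label{infinite}
Let $K=\QQ(i)$, or $K=\QQ(\sqrt{-p})$ for a prime $p\equiv3$ modulo $8$. Then there is no family of Enriques surfaces over $\O_K$ with constant $\Num$.
\end{theorem}

\begin{proof}
The class number of $K$ is odd by genus theory. For $K=\QQ(\sqrt{-p})$ the prime two is inert. If $3$ or $5$ is not inert, Theorem \ref{criterion} applies, since the units are $\pm1$ for $p>3$. If both are inert, Proposition \ref{det four} gives a contradiction.

For $K=\QQ(i)$, the fiber at two is classical by Proposition \ref{gauss classical}. Propositions \ref{det four} and \ref{fibration} give a fibration on the geometric generic fiber that contradicts Proposition \ref{no reduction}.
\end{proof}

\begin{theorem}\label{main}
The fiber category $\MEnr(\O_K)$ is empty for $K=\QQ(\zeta_9)$, for $K=\QQ(\zeta_{27})$, and for $K=\QQ(\sqrt d)$ with
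$$
d=-1,-3,-11,-19,-43,-67,-163
$$
or $d=13,29,37,61,101,109,157,181$. It is non-empty for $d=-7$.
\end{theorem}

\begin{proof}
The last assertion is Proposition \ref{example}. Each of the other fields has narrow class number one and root discriminant less than $15.8$. A non-trivial Galois extension unramified at all finite primes would have perfect Galois group, hence absolute degree $n\geq120$. The unconditional discriminant bound \cite{Poi} gives it a root discriminant of at least
$$
4\pi e^\gamma\exp(-8.32\,n^{-2/3})>15.8,
$$
where $\gamma$ is Euler's constant. This is impossible. So $\Spec(\O_K)$ is simply-connected, and $\Num$ is constant for every family.

The imaginary quadratic fields are covered by Theorem \ref{infinite}. In the remaining fields the prime two is inert, and we use Theorem \ref{criterion}. The two cyclotomic fields and those with $d=13,37,61,109,157,181$ have a prime of norm three. For $d=29$ and $d=101$ the prime $5$ splits. The fundamental units $(5+\sqrt{29})/2$ and $10+\sqrt{101}$ reduce to $\pm1$, so all units become squares in $\FF_5$.
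\end{proof}

For $\ZZ[\sqrt{-2}]$ our results are only partial. By Theorem \ref{F3} and Propositions \ref{not ordinary} and \ref{congruence}, a family over this ring would have a supersingular fiber at two and a non-constant Picard scheme. We do not know whether one exists.

\end{document}
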